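\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Ultimate force sensitivity of a cavityless optomechanical system\\
with optical loss and Brownian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the smallest constant force that can be detected by reflecting
light from an oscillating mirror, given the optical losses, the Brownian
noise and the mean laser power. The optimization covers all modulations of
the power, all meter states and all measurements, with or without feedback.
The resulting bound holds for every duration, and for long measurements it
is reached by equally spaced squeezed pulses with an explicit spacing. At
any finite power these pulses outperform both continuous and stroboscopic
readout. At unlimited power, nonclassical light helps only if the losses
lie below a sharp threshold. The same bound applies to an optical cavity.
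\end{abstract}

\maketitle

Gravitational wave antennas and mechanical force sensors infer a force from
the motion of a mirror, the {\it probe}, which is read by a light beam, the
{\it meter}. Balancing the shot noise of the meter against its radiation
pressure noise gives the standard quantum limit (SQL) \cite{BK}. This limit
can be overcome by squeezing the light \cite{CAV}, by detecting a suitable
quadrature \cite{VM}, or by observing the probe stroboscopically, once every
half period \cite{STROB}.

Fermani, Mancini and Tombesi \cite{FMT} considered a constant force acting
on a single mirror, without a cavity. They found that two sidebands with
two-mode squeezing $s$ lower the minimum detectable force by $e^{-s}$, at
special interaction times. Damping and Brownian noise were added to that
scheme in Ref.~\cite{LVT}. For stationary meters the best combination of
squeezing and readout is known, and so is the limit set by optical loss
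\cite{KLMTV,LOSS,KZ}. Time dependent meters were studied in
Refs.~\cite{DK,VDM}, and Ref.~\cite{VDM} posed the problem of scheduling the
measurement strength. We know of no solution to it when Brownian noise is
present. There are also bounds that allow arbitrary operations on the
oscillator \cite{LAT,GOR,RKC}. For long times they give the thermal noise
floor, which, as we shall see, lossy light cannot reach.

Here we solve the scheduling problem and optimize the meter state and the
measurement at the same time. We first obtain the best sensitivity for a
given schedule, by adapting known methods. We then prove that a periodic
train of pulses is the best of all schedules. This optimization is not
convex, and its solution, Eqs.~(\ref{R}) and (\ref{main}), is our main
result.

The probe is one vibrational mode, with frequency $\Omega$, mass $M$,
quality factor $Q$ and quadratures $\hat q=\hat b+\hat b^{\dag}$,
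$\hat p=-i(\hat b-\hat b^{\dag})$. All quadratures have unit variance in the
vacuum, and time is measured in units of $1/\Omega$. A constant force
$F=f\Omega\sqrt{2\hbar M\Omega}$ acts for $0\le t\le\tau$, so that in the
dark
\begin{equation}\label{mirror}
\dot{\hat q}=\hat p\,,\qquad \dot{\hat p}=-\hat q+2f+2\xi(t)\,.
\end{equation}
The initial state is thermal, with variance $V=2{\cal N}_{th}+1$. As in
Ref.~\cite{FMT} friction is neglected, which is appropriate for $\tau\ll Q$.
Since ${\cal N}_{th}$ is usually large we keep the Brownian force $\xi$,
modeled as a classical Gaussian noise with
\begin{equation}
\langle\xi(t)\xi(t')\rangle=D\,\delta(t-t')\,,\qquad D=\frac{V}{2Q}\,.
\end{equation}
In these units the thermal floor \cite{RKC} is $f_{min}^{2}\ge D/\tau$.

Reference~\cite{FMT} retains two sidebands of a quasi-monochromatic beam. A
modulated beam requires all of them, so we use the linearized radiation
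pressure coupling in the time domain \cite{VAN}. The beam consists of short
pulses arriving at times $0\le t_{1}<\dots<t_{n}\le\tau$, with mean photon
numbers $\bar n_{j}$. We call these data the {\it schedule}. The schedule is
arbitrary, but it is chosen before the measurement. Our bounds do not depend
on $n$, and so they extend to continuous beams, regarded as limits of dense
trains. Pulse $j$ has amplitude and phase fluctuations $\hat X_{j}$,
$\hat Y_{j}$ and interacts through $\exp(ig_{j}\hat q\hat X_{j}/2)$, that is,
\begin{equation}\label{kick}
\hat p\to\hat p+g_{j}\hat X_{j}\,,\qquad
\hat Y_{j}\to\hat Y_{j}+g_{j}\hat q\,.
\end{equation}
Here $g_{j}^{2}=8\hbar k_{L}^{2}\bar n_{j}/M\Omega$, where $k_{L}$ is the
optical wave number, and the known mean kick has been subtracted. The light
is transmitted with efficiency $\eta_{1}$ on its way to the mirror and
$\eta_{2}$ on its way back, and the lost part is inaccessible. The returning
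quadratures, divided by $\sqrt{\eta_{2}}$, are
\begin{subequations}\label{out}
\begin{eqnarray}
\hat X_{j}^{out}&=&\hat X_{j}+\sqrt{\epsilon_{2}}\,\hat X_{j}^{v}\,,\\
\hat Y_{j}^{out}&=&\hat Y_{j}+g_{j}\hat q(t_{j})
+\sqrt{\epsilon_{2}}\,\hat Y_{j}^{v}\,,
\end{eqnarray}
\end{subequations}
where $v$ labels a vacuum mode and $\epsilon_{2}=(1-\eta_{2})/\eta_{2}$.

We treat two classes of meters together. In a meter with {\it finite
squeezing} $s$, the pulses and any number of idler modes are prepared
beforehand in a Gaussian state whose covariance matrix is at least $e^{-2s}$
times the identity. Entangled sidebands of the kind used in Ref.~\cite{FMT}
are an example. Any joint measurement on the returning light and the idlers
is allowed. An {\it unrestricted} meter, denoted by $s=\infty$, is any
apparatus with a quantum memory that emits the pulses and collects them. It
may use non-Gaussian states, error correction, and coherent or measurement
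based feedback from earlier pulses to later ones. For both classes we define
\begin{equation}\label{par}
\epsilon_{1}=1-\eta_{1}+\eta_{1}e^{-2s},\quad
\lambda=\sqrt{\epsilon_{1}\epsilon_{2}}\,,\quad
\mu=\frac{\lambda}{2D}\,.
\end{equation}
We assume $0<\lambda\le V$; the second inequality always holds when
$\eta_{2}\ge1/2$. The available optical energy is expressed through the
pulse strengths $k_{j}$,
\begin{equation}\label{K}
k_{j}=\frac{\lambda g_{j}^{2}}{\epsilon_{1}+\epsilon_{2}}\,,\qquad
\sum_{j}k_{j}\le K\,,
\end{equation}
so that $K/\tau$ is proportional to the mean laser power. A measured
quantity $\hat Z$ has signal ${\cal S}=d\langle\hat Z\rangle/df$ and
variance ${\cal N}$, both taken at $f=0$. Following Ref.~\cite{FMT}, it
detects a force $\sqrt{\cal N}/|{\cal S}|$. We write $f_{min}$ for the
infimum of this ratio over the meters of a class and over the schedules
obeying Eq.~(\ref{K}).

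Let us first fix the schedule. With real weights $w_{j}$ we associate the
filter function \cite{DK,BGK}
\begin{equation}\label{phi}
\phi(t)=\sum_{t_{j}>t}w_{j}\sin(t_{j}-t)\,,\qquad\phi_{j}=\phi(t_{j})\,.
\end{equation}
It is continuous, obeys $\ddot\phi+\phi=0$ between pulses, and vanishes
after the last one. Its slope jumps by $w_{j}$ at $t_{j}$. Every function
with these properties has the form (\ref{phi}). Solving Eqs.~(\ref{mirror})
and (\ref{kick}) gives
\begin{eqnarray}\label{sumq}
\sum_{j}w_{j}\hat q(t_{j})&=&\phi(0)\hat p(0)-\dot\phi(0^{-})\hat q(0)
+\sum_{j}g_{j}\phi_{j}\hat X_{j}\nonumber\\
&&+\,2\int_{0}^{\tau}\phi\,(f+\xi)\,dt\,.
\end{eqnarray}
By homodyning one quadrature of each pulse we can measure
\begin{equation}\label{Z}
\hat Z=\sum_{j}\Big(\frac{w_{j}}{g_{j}}\hat Y_{j}^{out}
-\zeta g_{j}\phi_{j}\hat X_{j}^{out}\Big),\quad
\zeta=\frac{\epsilon_{1}}{\epsilon_{1}+\epsilon_{2}}\,.
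\end{equation}
The incident pulse enters $\hat Z$ only through the combination
$(w_{j}/g_{j})\hat Y_{j}+(1-\zeta)g_{j}\phi_{j}\hat X_{j}$. We squeeze this
quadrature, so that its variance at the mirror is $\epsilon_{1}$ times the
vacuum value (for $s=\infty$ a limit is understood). Since
$(1-\zeta)^{2}\epsilon_{1}+\zeta^{2}\epsilon_{2}
=\lambda^{2}/(\epsilon_{1}+\epsilon_{2})$, the signal and the noise are
\begin{equation}\label{SN}
{\cal S}=2\int_{0}^{\tau}\phi\,dt\,,\qquad{\cal N}=4D{\cal A}\,,
\end{equation}
with
\begin{eqnarray}\label{A}
{\cal A}&=&\int_{0}^{\tau}\phi^{2}dt+\frac{\mu}{2}\sum_{j}
\Big(\frac{w_{j}^{2}}{k_{j}}+k_{j}\phi_{j}^{2}\Big)\nonumber\\
&&+\,\frac{V}{4D}\left[\phi(0)^{2}+\dot\phi(0^{-})^{2}\right].
\end{eqnarray}

With the best weights, no other meter of the class does better on this
schedule. To show this we use the channel simulation argument of
Ref.~\cite{SIM} and three standard properties of the quantum Fisher
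information $I$ \cite{QFI}. Every measurement obeys
${\cal S}^{2}/{\cal N}\le I$. The information is additive over independent
systems and cannot grow under operations independent of $f$. A Gaussian
state with covariance matrix $\Gamma$, displaced by $f\delta$, has
$I=\delta^{T}\Gamma^{-1}\delta$, and the same holds for classical Gaussian
noise.

Write ${\cal S}=d^{T}w$ and ${\cal N}=w^{T}\Sigma w$, where
$d_{j}=2(1-\cos t_{j})$ is the response of $\hat q(t_{j})$ to a unit force
and $\Sigma$ is positive definite. The best weights are $w=\Sigma^{-1}d$,
and for them ${\cal S}={\cal N}={\cal S}^{2}/{\cal N}$. Now switch the force
off, and displace the noise sources instead by $f$ times
\begin{eqnarray}\label{shifts}
(\delta q(0),\delta p(0))&=&V\big(-\dot\phi(0^{-}),\,\phi(0)\big)\,,
\nonumber\\
\delta\xi(t)&=&2D\phi(t)\,,\nonumber\\
(\delta X_{j},\delta Y_{j})&=&\epsilon_{1}
\big((1-\zeta)g_{j}\phi_{j},\,w_{j}/g_{j}\big)\,,\nonumber\\
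(\delta X_{j}^{v},\delta Y_{j}^{v})&=&\sqrt{\epsilon_{2}}\,
\big(-\zeta g_{j}\phi_{j},\,w_{j}/g_{j}\big)\,.
\end{eqnarray}
By Eqs.~(\ref{mirror}), (\ref{kick}) and (\ref{out}), $\hat X_{j}^{out}$ is
not shifted, because $\epsilon_{1}(1-\zeta)=\epsilon_{2}\zeta$. The shift of
$\hat Y_{j}^{out}/g_{j}$ is
$(f/2)\,\partial{\cal N}/\partial w_{j}=f(\Sigma w)_{j}=fd_{j}$. These are
exactly the shifts that the force would produce. In both experiments the
displacement operators can be moved through the linear dynamics until they
act either on the returning pulses or on the mirror and the lost light. The
latter commute with all operations of the meter and are finally traced out.
Hence the meter ends in the same state in the two experiments.

Its information is therefore at most that of the displaced sources. For an
unrestricted meter the third line of Eq.~(\ref{shifts}) is realized by
displacing the vacuum that enters through the input loss. This carries
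information $(\delta X_{j}^{2}+\delta Y_{j}^{2})/\epsilon_{1}$ per pulse. For
finite $s$ the sum of these terms is an upper bound, since the joint
covariance matrix of incident light and idlers is at least
$\epsilon_{1}\oplus e^{-2s}$. The four lines of Eq.~(\ref{shifts}) then add
up to $I\le{\cal N}$, which is the value reached by $\hat Z$. Optimizing the
scale of $\phi$, we arrive at
\begin{equation}\label{var}
\frac{D}{f_{min}^{2}}=\sup_{\{t_{j},k_{j},w_{j}\}}
\left[2\int_{0}^{\tau}\phi\,dt-{\cal A}\right].
\end{equation}

We next evaluate periodic schedules. Take pulses of strength $2x\kappa$ at
intervals $2x$, with $0<x\le\pi/2$, so that $\kappa$ is the strength per
unit time. Let $\phi$ repeat the arc $\cos t$, $|t|\le x$, which gives
$w_{j}=2\sin x$ and $\phi_{j}=\cos x$. We prolong the first and the last arc
until they reach zero and put the outermost pulses there. The initial state
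of the mirror then drops out of $\hat Z$. A number $\tau/2x-O(1)$ of arcs
fits within the time $\tau$ and the budget $\kappa\tau$. Each inner arc has
$\int\phi=2\sin x$ and $\int\phi^{2}=x+\sin x\cos x$, so that
\begin{equation}\label{per}
\frac{\cal N}{{\cal S}^{2}}=\frac{D}{\tau}
\left[\rho(x,\kappa)+O(1/\tau)\right],
\end{equation}
where, with $u=x\cot x$,
\begin{equation}\label{rho}
\rho(x,\kappa)=B+\frac{\mu}{2}\Big(\frac{1}{\kappa}+\kappa u^{2}\Big),\quad
B=\frac{x^{2}+u^{2}+u}{2}\,.
\end{equation}
The three terms are the Brownian, shot and radiation pressure noises. A
wider spacing reduces the last one, but it makes the filter less uniform and
so raises the first. As the power need not all be used, the best periodic
train has the noise factor
\begin{equation}\label{R}
R(\kappa)=\min_{0<x\le\pi/2,\;0<\kappa'\le\kappa}\rho(x,\kappa')\,.
\end{equation}

To locate this minimum we show that $B$ is strictly convex as a function of
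$u\in[0,1]$. Put $z=x^{2}\le\pi^{2}/4$. The partial fraction expansion of
the cotangent gives
\begin{equation}
\alpha(z)\equiv-\frac{du}{dz}
=\sum_{l\ge1}\frac{2l^{2}\pi^{2}}{(l^{2}\pi^{2}-z)^{2}}
\ge\frac13+\frac{2z}{45}\,,
\end{equation}
and, term by term, $\alpha'\le2\alpha/(\pi^{2}-z)$. In our range
$\alpha^{2}(\pi^{2}-z)\ge(1+4z/15)(\pi^{2}-z)/9\ge\pi^{2}/9>1$. Hence
$d^{2}B/du^{2}=1-\alpha'/2\alpha^{3}>0$. It follows that
\begin{equation}\label{beta}
\beta(x)\equiv-\frac{dB}{du}=\frac{x^{2}}{x^{2}+u^{2}-u}-u-\frac12
\end{equation}
increases strictly with $x$, from $0$ at $x=0$ to $1/2$ at $x=\pi/2$. At
fixed $\kappa$ the minimum $r(\kappa)$ of $\rho$ thus occurs at the only
root in $(0,\pi/2)$ of
\begin{equation}\label{opt}
\beta(x)=\mu\kappa\,x\cot x\,.
\end{equation}
This root increases with $\kappa$. So do $B$ and $y=\kappa u=\beta/\mu$, the
latter from $0$ to $1/2\mu$. Differentiating,
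\begin{equation}
\frac{d}{d\kappa}\frac{1}{r}=\frac{\mu\,(1-y^{2})}{2\,(\kappa r)^{2}}\,,
\qquad\kappa r=\frac{\mu}{2}(1+y^{2})+\kappa B\,.
\end{equation}
This derivative starts from $2/\mu$, decreases as long as $y\le1$, and is
negative for $y>1$. Therefore $R=r$ until $y$ reaches $1$, if it ever does,
and $R$ is constant afterwards. Moreover $1/R$ is concave and nondecreasing,
and it vanishes as $\kappa\to0$. Its tangent at any given $\kappa$ provides
constants $c\ge0$ and $0\le\sigma\le2/\mu$ such that
\begin{equation}\label{tan}
\frac{1}{R(\kappa)}=c+\sigma\kappa\,,\qquad
\frac{1}{\rho(x,\kappa')}\le c+\sigma\kappa'
\end{equation}
for all $0<x\le\pi/2$ and all $\kappa'>0$.

Now we prove that no schedule, however irregular, does better. Take the
tangent at $\kappa=(K+1)/\tau$, and regard $\phi(t)$ as the path of a
classical oscillator whose velocity $v=\dot\phi$ receives the kicks $w_{j}$.
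Since $V\ge\lambda$, the last term of Eq.~(\ref{A}) is at least the
contribution of a fictitious pulse at $t=0$, with $k_{0}=1$ and
$w_{0}=\dot\phi(0^{-})$. With this kick included, the path starts and ends
at rest and the total strength is at most $K+1$. Define
\begin{equation}
G(\phi)=\phi^{2}-2\phi+c\,,\quad
m(\phi)=\sqrt{\mu^{2}\phi^{2}+2\mu\sigma}\,,
\end{equation}
and note that
\begin{equation}\label{amgm}
\inf_{k>0}\left[\frac{\mu}{2}\Big(\frac{w^{2}}{k}+k\phi^{2}\Big)
+\sigma k\right]=m(\phi)\,|w|\,.
\end{equation}
Using $\tau/R(\kappa)=c\tau+\sigma(K+1)$, we find
\begin{eqnarray}\label{cost}
&&\frac{\tau}{R(\kappa)}-2\int_{0}^{\tau}\phi\,dt+{\cal A}\nonumber\\
&&\qquad\ge\int_{0}^{\tau}G(\phi)\,dt+\sum_{j\ge0}m(\phi_{j})|w_{j}|\,.
\end{eqnarray}
We call the right hand side the {\it cost} of the path. By Eq.~(\ref{var}),
it is enough to show that a path from rest to rest never has negative cost.

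The simplest such path is kicked once, at the height $a\cos x$, and then
coasts to its turning point $a>0$. For $0<x\le\pi/2$ its cost obeys
\begin{equation}\label{arc}
C(a,x)=\int_{0}^{x}\!G(a\cos t)\,dt+m(a\cos x)\,a\sin x\ge0\,.
\end{equation}
Indeed, put $\bar a=(a\sin x)/x$. By Eq.~(\ref{amgm}) with $k=x\kappa'$,
$C(a,x)$ is the infimum over $\kappa'$ of
$x[c+\sigma\kappa'-2\bar a+\bar a^{2}\rho(x,\kappa')]$. The bracket is at
least $c+\sigma\kappa'-1/\rho$, which is nonnegative by Eq.~(\ref{tan}).
Dividing Eq.~(\ref{arc}) by $x$ and letting $x\to0$, we also get
\begin{equation}\label{hold}
G(\phi)+\phi\,m(\phi)\ge0\qquad\mbox{for }\phi\ge0\,.
\end{equation}

A general path is cut wherever its velocity vanishes. A kick that reverses
the velocity is first split into two kicks through $v=0$, at no change in
cost. Intervals on which $\phi=0$ cost $c\ge0$ per unit time. What remains
is a finite number of monotone pieces, each going from rest to rest. The
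cost is invariant under time reversal, so we need only consider a piece that
rises from a height $b$ to a height $a>b$. We reduce it to Eq.~(\ref{arc})
in three steps.

First, we may assume $b\ge0$. Where $\phi<0$ we have
$G\ge-2\phi\ge-m(0)\phi$, because $m(0)=\sqrt{2\mu\sigma}\le2$, and
everywhere $m\ge m(0)$. The part of the piece below zero therefore costs at
least
\begin{equation}
m(0)\Big[-\int\phi\,dt+\sum w_{j}\Big]=m(0)\,\Delta v\,,
\end{equation}
where $\Delta v$ is the velocity gained along it. If $a\le0$, this part is
the whole piece, $\Delta v=0$, and we are done. Otherwise we replace it,
without raising the cost, by a single kick from rest at $\phi=0$. From here
on $\phi\ge0$ and $m'\ge0$.

Second, we may assume $G(a)\le a\,m(a)$. If this fails, let $a'$ be the
smallest number in $[b,a]$ such that $G>\phi m$ on $(a',a]$. Let $v'$ be the
velocity on arrival at $a'$, with $v'=0$ if $a'=b$. Following the product
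$mv$ from there to the end of the piece gives
\begin{equation}
-\sum m(\phi_{j})w_{j}=m(a')v'+\int(m'v^{2}-\phi m)\,dt\,.
\end{equation}
This final part thus costs at least
$m(a')v'+\int(G-\phi m)\,dt\ge m(a')v'$, which is the cost of stopping at
$a'$ with one kick. If $a'=b$ we are done. Otherwise we stop the piece at
$a'$, where $G(a')=a'm(a')$.

Third, we compare the piece with the free arc that has the same turning
point and velocity $v_{a}(\phi)=\sqrt{a^{2}-\phi^{2}}$. Let
\begin{equation}
h(\phi)=\phi m+m'v_{a}^{2}=\frac{m(a)^{2}\phi}{m(\phi)}\,,\quad
\tilde G=\min(G,h)\,,
\end{equation}
with $h(0)$ defined by continuity. The function $h$ is nonnegative and
concave, $G$ is convex, and $G(a)\le h(a)$ by the second step. Hence the
points of $[b,a]$ at which $G\le h$ form an interval $[b',a]$. In the manner
of a verification argument of optimal control, we introduce
\begin{equation}\label{W}
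W(\phi,v)=\int_{\phi}^{a}\frac{\tilde G(\phi')}{v_{a}(\phi')}\,d\phi'
+m(\phi)\,|v-v_{a}(\phi)|\,.
\end{equation}
A kick lowers $W$ by at most its own cost $m|w_{j}|$. Between kicks
$v^{2}+\phi^{2}$ is conserved, so $v-v_{a}$ keeps its sign, and for $\phi<a$
\begin{equation}\label{dW}
\tilde G+\frac{dW}{dt}=\frac{|v-v_{a}|}{v_{a}}
\left[\phi m+m'v\,v_{a}\mp\tilde G\right].
\end{equation}
The upper sign holds for $v>v_{a}$, and then the bracket is at least
$h-\tilde G\ge0$. The lower sign holds for $v<v_{a}$, and then it is at
least $\phi m+\tilde G$, which is nonnegative by Eq.~(\ref{hold}) and
$h\ge0$. Since $G\ge\tilde G$, the cost of the piece is at least
$W(b,0)-W(a,0)=W(b,0)$. For $b<\phi<b'$ we have $\tilde G=h$, and so
$dW(\phi,0)/d\phi=-2\phi m/v_{a}\le0$. Consequently
\begin{equation}
W(b,0)\ge W(b',0)=C\big(a,\arccos(b'/a)\big)\ge0\,,
\end{equation}
by Eq.~(\ref{arc}), with $C(a,0)=0$. This completes the proof.

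We have thus shown that, for every duration and every optical energy,
\begin{subequations}\label{main}
\begin{equation}\label{maina}
f_{min}^{2}\ge\frac{D}{\tau}\,R\Big(\frac{K+1}{\tau}\Big)\,.
\end{equation}
Together with Eq.~(\ref{per}) this gives, at fixed mean power
$\kappa=K/\tau$ and fixed $\mu$,
\begin{equation}\label{mainb}
f_{min}^{2}=\frac{D}{\tau}\left[R(\kappa)+O(1/\tau)\right].
\end{equation}
\end{subequations}
The optimum is reached with independent squeezed pulses and homodyne
detection. Apart from the two end pulses, the squeezing and detection angles
are the same throughout the train. Each such pulse carries two-mode
squeezing between sidebands placed symmetrically about the carrier, which is
the resource proposed in Ref.~\cite{FMT}. Entanglement between different
pulses or with idlers does not improve $R$, and neither does anything else
that an unrestricted meter can add to strong squeezing. The initial thermal
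motion is removed without any tuning of $\tau$.

The dependence on the laser power follows from Eqs.~(\ref{rho}) and
(\ref{opt}). At low power the shot noise dominates, and
$f_{min}^{2}\simeq(\epsilon_{1}+\epsilon_{2})/(4\sum_{j}g_{j}^{2})$. Without
loss this is the $e^{-s}$ law of Ref.~\cite{FMT}. As the power grows the
optimal spacing widens, and $R$ decreases to
\begin{equation}\label{Rinf}
R_{\infty}=\begin{cases}
B(x_{\mu})+\mu\,x_{\mu}\cot x_{\mu}\,,&\mu<1/2\,,\\[2pt]
\pi^{2}/8\,,&\mu\ge1/2\,,
\end{cases}
\end{equation}
where $\beta(x_{\mu})=\mu$. For $\mu<1/2$ this value is reached at a finite
power, with pulses of strength $2\tan x_{\mu}$, and it increases strictly
with $\mu$. For small $\mu$ the spacing is $2x_{\mu}\simeq\sqrt{30\mu}$ and
$R_{\infty}\simeq1+\mu-5\mu^{2}/4$. For $\mu\ge1/2$ the optimal train tends
to the stroboscopic one, and the limit no longer depends on the meter state.
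If $\tau$ is also a multiple of $\pi$, the filter $|\sin t|$ shows that
$f_{min}^{2}=\pi^{2}D/8\tau$ exactly at unlimited power. Setting $s=\infty$
in Eq.~(\ref{par}), we see that nonclassical light lowers $R_{\infty}$ if
and only if
\begin{equation}\label{thr}
\sqrt{\frac{(1-\eta_{1})(1-\eta_{2})}{\eta_{2}}}
<\frac{2{\cal N}_{th}+1}{2Q}\,.
\end{equation}

Short measurements can also be solved exactly, if the power is unlimited and
the probe is initially very hot. By this we mean $V\to\infty$ at fixed $D$,
which imposes $\phi(0)=\dot\phi(0^{-})=0$. An integration by parts gives
$\sum_{j}\phi_{j}w_{j}=\int(\phi^{2}-\dot\phi^{2})\,dt$, and hence
\begin{eqnarray}\label{short}
\inf_{\{k_{j}\}}{\cal A}&=&\int_{0}^{\tau}\phi^{2}dt
+\mu\sum_{j}|\phi_{j}w_{j}|\nonumber\\
&\ge&\int_{0}^{\tau}\left[(1-\mu)\phi^{2}+\mu\dot\phi^{2}\right]dt\,,
\end{eqnarray}
with equality if all $\phi_{j}w_{j}\le0$. Put $\nu^{2}=(1-\mu)/\mu$ and
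suppose that $\tau\le\tau_{*}=(2/\nu)\,{\rm arccosh}(1/\mu)$, the formulas
being continued analytically to $\mu\ge1$. The last integral is positive
definite on functions that vanish at both ends, since $|\nu|\tau_{*}<\pi$
when $\mu>1$. With this integral in place of ${\cal A}$, the bracket in
Eq.~(\ref{var}) is largest for
\begin{equation}
\psi(t)=\frac{1}{1-\mu}
\left[1-\frac{\cosh\nu(t-\tau/2)}{\cosh(\nu\tau/2)}\right],
\end{equation}
where it equals $\int\psi\,dt$. For $\tau\le\tau_{*}$ we have
$0\le\psi\le1$, and so $\ddot\psi+\psi=(\psi-1)/\mu\le0$. Interpolate $\psi$
by free arcs on a grid of step $\ell<\pi$. The inner weights are
\begin{equation}
w_{j}=\int_{t_{j}-\ell}^{t_{j}+\ell}
\frac{\sin(\ell-|t-t_{j}|)}{\sin\ell}\,(\ddot\psi+\psi)\,dt\le0\,,
\end{equation}
so Eq.~(\ref{short}) is an equality. As $\ell\to0$ the interpolant and its
slope converge uniformly to $\psi$ and $\dot\psi$. Therefore
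\begin{equation}\label{fshort}
f_{min}^{2}=\frac{D\,(1-\mu)}{\tau-(2/\nu)\tanh(\nu\tau/2)}\,,\qquad
\tau\le\tau_{*}\,.
\end{equation}
In this regime the best beam is continuous, with power proportional to
$(1-\psi)/\psi$, plus a strong pulse at each end. For a free mass without
Brownian noise, Eq.~(\ref{fshort}) becomes
$F_{min}=(12\lambda\hbar M/t_{m}^{3})^{1/2}$, where $t_{m}=\tau/\Omega$.

Let us compare Eq.~(\ref{main}) with the earlier schemes. The limit $x\to0$
of Eq.~(\ref{rho}) is $1+(\mu/2)(\kappa^{-1}+\kappa)\ge1+\mu$. This is the
loss limited sensitivity of a continuous beam with optimal squeezing and
readout \cite{KLMTV,LOSS}, whose quantum part is at best $\lambda$ times the
SQL variance. The value at $x=\pi/2$ is $\pi^{2}/8+\mu/2\kappa$ and belongs
to the stroboscopic scheme. The root of Eq.~(\ref{opt}) lies strictly
between these two ends, so both schemes are beaten at every finite power.
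The gain over the continuous beam can be arbitrarily large, since it reaches
$8(1+\mu)/\pi^{2}$ in variance for $\mu\ge1/2$. The gain over the better of
the two is modest. For example, at $\mu\simeq0.174$ the best train has three
pulses per mechanical period, and $R_{\infty}\simeq1.139$, against $1.174$
and $1.234$. Equation~(\ref{maina}) shows that no further gain exists, and
it replaces the floor $R\ge1$ of Ref.~\cite{RKC} by an attainable value.

The result also bears on the comparison with an optical cavity made in
Ref.~\cite{FMT}. A cavity returns the reflected light to the mirror. In the
linearized description, taken round trip by round trip, it is therefore an
unrestricted meter, even if it is detuned or contains a nonlinear medium.
The efficiencies $\eta_{1}$, $\eta_{2}$ then refer to the two legs of one
round trip, and $K$ counts every reflection. A cavity can supply a larger
$K$ from a given laser, and it may have smaller losses per reflection. For
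given values of these quantities it cannot beat Eq.~(\ref{maina}) with
$s=\infty$.

In conclusion, we have found the ultimate long time sensitivity of a lossy,
thermally driven mirror to a constant force, and a periodic train of
squeezed pulses that attains it. We have also found the exact limit for
short measurements on a hot probe, and the loss threshold (\ref{thr}) beyond
which nonclassical light only saves laser power. These results assume
linearized radiation pressure, negligible friction and a schedule fixed in
advance. The exact optimum at general intermediate durations, and the best
schedule for other force waveforms, remain open.

\end{document}
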